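\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\parrafo}[1]{\medskip\noindent\emph{#1}\;\;}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\sN}{\mathsf N}
\newcommand{\sM}{\mathsf M}
\newcommand{\hcW}{\widehat{\mathcal W}}
\newcommand{\eps}{\varepsilon}

\title{\textsc{A short proof of the Poisson law for\\ continuous Box-Ball Systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Armend\'ariz, Blanc, Ferrari and Gabrielli encoded a continuous Box-Ball configuration by a set of points in a half-plane, its slot decomposition. They proved that these points form a Poisson process when the excursions of the associated walk are independent and weighted by a product over their solitons.

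We give a short, self-contained proof of this theorem. On walks with finitely many turning points, the slot decomposition is a volume preserving bijection onto the finite point configurations of a quadrant. Integrating out the slot coordinates turns the Laplace functional into a sum over rooted forests, and this sum is an exponential. The same formula constructs the Poisson intensity from the soliton weights.
\end{abstract}

\tableofcontents

\section{Introduction}

The Box-Ball System of Takahashi and Satsuma \cite{TS} is a cellular automaton whose configurations split into conserved solitons. Ferrari, Nguyen, Rolla and Wang \cite{FNRW} described a configuration by recording the slot to which each soliton is attached. Ferrari and Gabrielli \cite{FG} showed that, when excursions are weighted by a product over their solitons, the numbers of solitons attached to the slots are independent geometric variables.

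Armend\'ariz, Blanc, Ferrari and Gabrielli \cite{ABFG} carried this theory to the continuum. A configuration is now a walk $\xi$ with slopes $\pm1$. Each local maximum carries a soliton, with a height $\ell$ and a slot coordinate $u$, and the pairs $(u,\ell)$ form the slot decomposition $\sN[\xi]$. Suppose that the excursions are independent, that each soliton of height $\ell$ has weight $\alpha(\ell)$, and that the excursions are separated by exponential intervals of records of the appropriate rate. The main result of \cite{ABFG}, Theorem~18 there, says that $\sN[\xi]$ is a Poisson process of intensity $du\,q(\ell)\,d\ell$, where
\begin{equation}\label{rel}
 \alpha(\ell)=q(\ell)\exp\Bigl(-2\int_0^\ell(\ell-z)\,q(z)\,dz\Bigr),
\end{equation}
and that, conversely, this Poisson process encodes such a walk.

The proof in \cite{ABFG} starts from the Poisson process. It explores the process to find the points of the first excursion, and shows that the exploration stops by studying the extinction of a branching process through a differential equation. It then identifies the law of that excursion by a change of variables, restarts the Poisson process beyond the random boundary of the explored region, and iterates.

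We start from the walk and compute the Laplace functional of $\sN[\xi]$ directly. Stop the walk when it is about to go below level $-y$. Given the soliton heights $\ell_1,\dots,\ell_n$ of the stopped walk, the slot coordinates turn out to be independent and uniform on intervals of lengths
\begin{equation}\label{lengths}
 y+\sum_{j}2(\ell_j-\ell_i)^+,\qquad i=1,\dots,n .
\end{equation}
When the product of these lengths is expanded, each soliton selects either the term $y$ or a strictly taller soliton. The selections form a forest, and a sum over forests is the exponential of a sum over trees. This exponential is the Poisson Laplace functional, and \eqref{rel} is the recursion for rooted trees. All terms are nonnegative, so no convergence estimate is needed. The exploration, the extinction problem and the restart at a random boundary do not appear.

We use the definitions of \cite{ABFG} but none of its results. Two of our steps have counterparts there. The Jacobian in Lemma~\ref{finite} is computed one soliton at a time, as in \cite[Proposition~17]{ABFG}, and the set in Lemma~\ref{window} is the one called $\mathcal T(y)$ in that paper. The contraction used in Lemma~\ref{finite} is the classical one for hard rods \cite{Tonks}. It is also a continuous form of the $10$-elimination of Mada, Idzumi and Tokihiro \cite{MIT} and of Suda's skip map \cite{Suda}. The product of the lengths \eqref{lengths} is a continuous analogue of the fermionic formula, which Kuniba, Lyu and Okado \cite{KLO} applied to random Box-Ball Systems. Sums over trees are a known route to equations such as \eqref{rel}: see Kostov, Serban and Vu \cite{KSV} and Doyon, H\"ubner and Yoshimura \cite{DHY} for the thermodynamic Bethe ansatz, and Jansen \cite{Jansen} for hard rods. Summing trees generation by generation is standard in cluster expansions \cite{FP}. Our contribution is the observation that this method gives the whole law of the slot decomposition in a single computation.

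Section~\ref{s2} is deterministic: it defines the slot decomposition and proves the two lemmas we need about it. Section~\ref{s3} contains the sum over forests and the main result, Theorem~\ref{main}. The Appendix, which the theorem does not use, derives the correspondence between the parameters $\alpha$ and $q$.

\section{Solitons and slot coordinates}\label{s2}

\subsection{Walks, solitons and slots}

\parrafo{Walks.} A walk is a continuous function $\xi:\RR\to\RR$ with slopes $\pm1$ and finitely many turning points in each bounded interval. Its past minimum is $m(x):=\inf_{z\le x}\xi(z)$, and $x$ is a \emph{record} if $\xi(x)<\xi(z)$ for all $z<x$. Let $\hcW$ be the set of walks that have a record at the origin and satisfy
\[
 \xi(0)=0,\qquad \lim_{x\to-\infty}\xi(x)=+\infty,\qquad \liminf_{x\to+\infty}\xi(x)=-\infty .
\]
For such a walk the line splits into intervals of records, on which $m$ has slope $-1$, and bounded intervals $(o,e]$, on which $m$ is constant. The two kinds alternate, and all these intervals have positive length and are open on the left. The restriction of $\xi$ to an interval of the second kind is an \emph{excursion}.

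\parrafo{Solitons.} Consider an excursion with turning points $o=t_1<\dots<t_{2n}$. Its \emph{runs} are the intervals $(t_j,t_{j+1})$, $1\le j<2n$. Take the leftmost of the shortest runs. Let $\ell$ be its length and $b$ the endpoint that is a local maximum. The final descent $(t_{2n},e)$ is at least as long as the last run, so the excursion rises on $(b-\ell,b)$ and falls on $(b,b+\ell)$. The interval $(b-\ell,b+\ell]$ is a \emph{soliton} of \emph{height} $\ell$. Cut it out, glue the two sides, and repeat with the remaining excursion until nothing is left.

A cut deletes the two endpoints of the chosen run. If that run has neighbors of lengths $x$ and $x'$, the three merge into one run of length $x+x'-\ell\ge\ell$. Hence the heights come out in nondecreasing order. In the end each local maximum $b$ has a height $\ell_b$ and a soliton of total length $2\ell_b$, and the solitons partition the excursion.

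\parrafo{Slots.} Fix $\ell>0$ and cut out all solitons of height at most $\ell$. The remaining runs are longer than $\ell$, so the intervals $(b-\ell,b+\ell]$ around the remaining maxima are disjoint and lie inside their excursions. Cut these out too. The points of the original line that survive form the \emph{slot space} $S_\ell$. It contains all the records. Each maximum $b$ causes the removal of a length $2\min(\ell_b,\ell)$, so
\begin{equation}\label{slotlength}
 \bigl|S_\ell\cap(o,e]\bigr|=\sum_{b\in(o,e]}K(\ell_b,\ell),
 \qquad\text{where}\quad K(\ell',\ell):=2(\ell'-\ell)^+ .
\end{equation}
The \emph{slot decomposition} of $\xi\in\hcW$ is
\[
 \sN[\xi]:=\bigl\{(u_b,\ell_b): b\text{ a local maximum of }\xi\bigr\},
 \qquad u_b:=\int_0^b \mathbf 1_{S_{\ell_b}}(x)\,dx .
\]
Point configurations and lists are always counted with multiplicity. In \cite{ABFG} the integral stops at the left end of the soliton. This gives the same number, because the stretch from there to $b$ is covered by solitons of height at most $\ell_b$.

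There is an interval of records just to the left of the origin, so $u_b<0$ exactly when $b<0$. Thus knowing $\sN[\xi]$ is the same as knowing its two halves
\[
 \sN^\pm:=\bigl\{(|u_b|,\ell_b):\pm b>0\bigr\}.
\]

\subsection{The finite walk associated to a finite configuration}

Let $\Delta_n:=\{t\in\RR^{2n}:0\le t_1<\dots<t_{2n}\}$, with $\Delta_0$ a single point of mass one. We identify $t\in\Delta_n$ with the walk in $\hcW$ whose turning points are $t_1,\dots,t_{2n}$, and call it a \emph{finite walk}. Its \emph{gaps} are the differences $t_{j+1}-t_j$. Define the contraction
\[
 C_\ell(t):=\bigl(t_j-(j-1)\ell\bigr)_{1\le j\le 2n}.
\]
It is a bijection from the finite walks with all gaps at least $\ell$ onto the nondecreasing lists of even length in $[0,\infty)$. A gap equal to $\ell$ becomes a pair of equal entries.

\begin{lemma}[Finite walks]\label{finite}
The map $t\mapsto\sN[t]$ is a bijection from $\Delta_n$ onto the configurations of $n$ points in $[0,\infty)\times(0,\infty)$. It carries Lebesgue measure $dt$ to the measure $\prod_{i=1}^n du_i\,d\ell_i$ on $\{u_i\ge0,\ \ell_1>\dots>\ell_n>0\}$.
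\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $\ell=t_{k+1}-t_k$ be the leftmost shortest gap. A gap that joins two excursions contains a final descent and an interval of records, so it is strictly longer than the preceding gap. Hence $(t_k,t_{k+1})$ is a run, and it is the first one chosen in its excursion. In particular, the least height equals the shortest gap. Let $t'\in\Delta_{n-1}$ be the walk left by this cut. The interval removed does not meet $S_{\ell'}$ for any $\ell'\ge\ell$, so the other solitons keep their coordinates.

The intervals $(b-\ell,b+\ell]$ around the maxima $b=t_2,t_4,\dots$ are disjoint. Each is removed in one of the two stages that define $S_\ell$, and nothing else is removed. So the length of $S_\ell\cap[0,t_{2i}]$ is $t_{2i}-(2i-1)\ell$. Since one of $k,k+1$ is even, the soliton we cut has slot coordinate $u=t_k-(k-1)\ell=t_{k+1}-k\ell$. Therefore
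\begin{equation}\label{insert}
 t=\bigl(t'_1,\dots,t'_{k-1},\ u+(k-1)\ell,\ u+k\ell,\ t'_k+2\ell,\dots,t'_{2n-2}+2\ell\bigr),
\end{equation}
and
\begin{equation}\label{step}
 \sN[t]=\sN[t']\cup\{(u,\ell)\},\qquad C_\ell(t)=C_\ell(t')\cup\{u,u\}.
\end{equation}

\emph{Bijection.} By \eqref{step}, the solitons of least height $\ell$ are found by deleting pairs of equal entries from $C_\ell(t)$ until no pair is left. The outcome does not depend on the order of the deletions. Now take a configuration of $n$ points, and let $(u_1,\ell),\dots,(u_r,\ell)$ be its lowest points. By induction the other points form $\sN[t'']$ for exactly one finite walk $t''$. Its gaps exceed $\ell$, so $C_\ell(t'')$ has no repeated entry. Hence $t$ has the given decomposition if and only if $C_\ell(t)$ is the nondecreasing arrangement of $C_\ell(t'')\cup\{u_1,u_1,\dots,u_r,u_r\}$. Exactly one $t$ has this property.

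\emph{Volume.} Almost every $t$ has a single shortest gap. By \eqref{step}, these $t$ correspond bijectively to the triples $(t',u,\ell)$ in which $\ell$ is smaller than every height of $t'$ and $u\in[0,\infty)\setminus C_\ell(t')$. On the region where exactly $k-1$ entries of $C_\ell(t')$ lie below $u$, the correspondence is the linear map \eqref{insert}. Its determinant has absolute value $k-(k-1)=1$. Thus $dt=dt'\,du\,d\ell$, and the induction is complete.
\end{proof}

For example, $t=(0,5,9,17,21,23)$ has $C_2(t)=(0,3,5,11,13,13)$, which gives the point $(13,2)$ and leaves $t'=(0,5,9,17)$. Next $C_4(t')=(0,1,1,5)$ gives $(1,4)$, and the remaining walk $(0,9)$ gives $(0,9)$.

\subsection{From configurations back to walks}

Fix $\xi\in\hcW$ and $y>0$. The right and left \emph{windows} are the compact intervals
\[
 J^\pm:=\{x:\pm x\ge0,\ |m(x)|\le y\}.
\]
Each consists of whole excursions and of records of total length $y$, and just beyond its far end there is an interval of records. For a finite configuration $\sM$ put
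\[
 g_\sM(\ell):=y+\sum_{(u',\ell')\in\sM}K(\ell',\ell).
\]

\begin{lemma}[The points of a window]\label{window}
The points of $\sN^\pm$ that come from maxima in $J^\pm$ form the only finite configuration $\sM$ such that
\begin{equation}\label{fixed}
 \sM=\bigl\{(u,\ell)\in\sN^\pm: u\le g_\sM(\ell)\bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\sM$ consist of these points. By \eqref{slotlength}, $|S_\ell\cap J^\pm|=g_\sM(\ell)$. So $|u_b|\le g_\sM(\ell_b)$ for $b$ in the window, and the records beyond the window give $|u_b|>g_\sM(\ell_b)$ for $b$ farther out. This is \eqref{fixed}.

If two finite solutions differ, let $\ell$ be the greatest height at which they do. The value $g_\sM(\ell)$ involves only points strictly higher than $\ell$, so it is the same for both. By \eqref{fixed} they agree at height $\ell$, a contradiction.
\end{proof}

\parrafo{Profiles.} Translate the part of $\xi$ over a window so that it starts at $(0,0)$, and extend it with slope $-1$ on both sides. We call this finite walk $t$ the \emph{profile} of the window. With $\sM$ as in Lemma~\ref{window},
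\begin{equation}\label{profile}
 \sN[t]=\sM\ \text{ for }J^+,\qquad
 \sN[t]=\bigl\{(g_\sM(\ell)-u,\ell):(u,\ell)\in\sM\bigr\}\ \text{ for }J^-,
\end{equation}
since in the second case slot lengths are measured from the other end of the window.

A profile with $n$ maxima belongs to the set $\Delta_n(y)$ of walks $t\in\Delta_n$ whose local minima all lie at level $-y$ or above. A finite walk is in this set exactly when its own right window contains all its maxima. By Lemma~\ref{window}, this means that $\sN[t]$ solves \eqref{fixed}. So, for $t\in\Delta_n$,
\begin{equation}\label{range}
 t\in\Delta_n(y)\iff u\le g_{\sN[t]}(\ell)\ \text{ for all }(u,\ell)\in\sN[t].
\end{equation}

\begin{proposition}[Reconstruction]\label{inverse}
The map $\xi\mapsto\sN[\xi]$ is injective on $\hcW$. Its range and its inverse $\sN\mapsto\xi[\sN]$ are Borel.
\end{proposition}

\begin{proof}
For each window, $\sN[\xi]$ determines $\sM$ by Lemma~\ref{window}, and then the profile by \eqref{profile} and Lemma~\ref{finite}. It also determines the length $g_\sM(0)$ of the window. The windows exhaust $\RR$ as $y\to\infty$, so $\xi$ is determined.

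Regard $\hcW$ as a Borel subset of $C(\RR)$, and configurations as locally finite counting measures. The map is Borel, since the points with $|u|\le y$ are obtained from the two profiles by piecewise linear operations. An injective Borel map between standard Borel spaces has a Borel range and a Borel inverse \cite[Corollary~15.2]{Kechris}.
\end{proof}

In \cite{ABFG} the inverse $\xi[\sN]$ is computed one excursion at a time, and the range is characterized. We will need neither of these descriptions.

\section{Random walks and Poisson processes}\label{s3}

Throughout, $\alpha,q:(0,\infty)\to[0,\infty)$ are measurable. We identify functions that agree almost everywhere and discard the zero function. Sums and integrals of nonnegative terms may be infinite, and $0\cdot\infty=0$.

\subsection{Soliton weights}

The \emph{weight} $\pi_\alpha$ of an excursion, or of a finite walk, is the product of $\alpha(\ell_b)$ over its maxima. An excursion $\eps$ starting at $(0,0)$ is described by its turning points $0=t_1<\dots<t_{2n}$. Let $d\eps$ be the sum over $n\ge1$ of the Lebesgue measures $dt_2\cdots dt_{2n}$ on these excursions, and put
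\[
 Z(\alpha):=\int\pi_\alpha(\eps)\,d\eps,\qquad
 \cA:=\{\alpha:Z(\alpha)<\infty\},\qquad
 \sQ:=\Bigl\{q:\int_0^\infty q(\ell)\,d\ell<\infty\Bigr\}.
\]
For $\alpha\in\cA$ let $\mu_\alpha(d\eps):=\pi_\alpha(\eps)\,d\eps/Z(\alpha)$. Let $\PP_\alpha$ be the law on $\hcW$ of the following walk. Moving away from the origin in either direction, one meets alternately an interval of records and an excursion. The intervals have exponential lengths of rate $Z(\alpha)$, the excursions have law $\mu_\alpha$, and all of them are independent.

\begin{lemma}[Law of a window]\label{law}
For every $\alpha$ and $y>0$, the measure $\pi_\alpha(t)\,dt$ on $\bigcup_{n\ge0}\Delta_n(y)$ has total mass $e^{yZ(\alpha)}$. If $\alpha\in\cA$, then under $\PP_\alpha$ the profile of either window has law $e^{-yZ(\alpha)}\pi_\alpha(t)\,dt$.
\end{lemma}

\begin{proof}
A walk in $\bigcup_n\Delta_n(y)$ is specified by its excursions $\eps_1,\dots,\eps_k$, $k\ge0$, and the depths $0\le y_1<\dots<y_k\le y$ at which they start. The $j$-th excursion starts at time $y_j$ plus the total length of the earlier ones. This change of variables is triangular with unit diagonal, so
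\[
 \pi_\alpha(t)\,dt=\prod_{j=1}^k dy_j\,\pi_\alpha(\eps_j)\,d\eps_j .
\]
With $Z=Z(\alpha)$, the total mass is $\sum_k(yZ)^k/k!$. Under $\PP_\alpha$ the depths in a profile form a Poisson process of rate $Z$ on $[0,y]$; for the left window we use that this process is invariant under reflection. The excursions are independent marks with law $\mu_\alpha$. The law of the profile is therefore $e^{-yZ}\prod_j Z\,dy_j\,\mu_\alpha(d\eps_j)$, as claimed.
\end{proof}

\subsection{The intensity as a sum over forests}

Write $Kf(\ell):=\int_0^\infty K(\ell,z)f(z)\,dz$, so that \eqref{rel} reads $q=\alpha e^{Kq}$. Given $\alpha$, define
\begin{equation}\label{iteration}
 q^{(0)}:=0,\qquad q^{(d+1)}:=\alpha\exp\bigl(Kq^{(d)}\bigr).
\end{equation}
By induction this sequence is nondecreasing and lies below every nonnegative solution of $q=\alpha e^{Kq}$. By monotone convergence its limit $q_\alpha$, with values in $[0,\infty]$, is the smallest such solution.

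\begin{lemma}[Forest formula]\label{forest}
For every measurable $w\ge0$,
\begin{equation}\label{F}
 \sum_{n\ge0}\frac1{n!}\int_{(0,\infty)^n}\prod_{i=1}^n\alpha(\ell_i)
 \Bigl(w(\ell_i)+\sum_{j=1}^nK(\ell_j,\ell_i)\Bigr)\,d\ell_1\cdots d\ell_n
 =\exp\Bigl(\int_0^\infty w\,q_\alpha\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Expand the product. Each index $i$ either is a root, with factor $w(\ell_i)$, or has a parent $j$, with factor $K(\ell_j,\ell_i)$. The latter vanishes unless $\ell_j>\ell_i$, so every term containing a cycle is zero. The other terms are indexed by the rooted forests on $\{1,\dots,n\}$.

Let $F_d(w)$ be the contribution to the left side of \eqref{F} of the forests with at most $d$ generations, and $T_d(w)$ that of the single trees among them. The integral attached to a forest is the product of those attached to its trees. There are $n!/(n_1!\cdots n_k!)$ ways to distribute the labels among $k$ ordered trees of sizes $n_1,\dots,n_k$, and each forest with $k$ trees has $k!$ orderings. Hence
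\[
 F_d(w)=\sum_{k\ge0}\frac{T_d(w)^k}{k!}=e^{T_d(w)} .
\]
A tree on $n$ labels with at most $d+1$ generations consists of a root, chosen in $n$ ways, and a forest on the other labels with at most $d$ generations. If the root has height $\ell$, the roots of that forest carry the factor $K(\ell,\cdot)$. Hence
\[
 T_{d+1}(w)=\int_0^\infty w(\ell)\,\alpha(\ell)\,F_d\bigl(K(\ell,\cdot)\bigr)\,d\ell .
\]
Since $T_0=0$, induction and \eqref{iteration} give $T_d(w)=\int w\,q^{(d)}$ for all $w$. Let $d\to\infty$.
\end{proof}

\begin{lemma}[Uniqueness]\label{unique}
If $q\in\sQ$ satisfies \eqref{rel}, then $q=q_\alpha$.
\end{lemma}

\begin{proof}
We know that $q_\alpha\le q$. With $D(\ell):=\int_0^\ell(q-q_\alpha)$ we have, almost everywhere,
\[
 D'(\ell)=q(\ell)\bigl(1-e^{-K(q-q_\alpha)(\ell)}\bigr)\le 2\ell\,q(\ell)\,D(\ell).
\]
Since $D(0)=0$ and $\ell q(\ell)$ is locally integrable, Gr\"onwall's inequality gives $D=0$.
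\end{proof}

\subsection{The Poisson law}

Recall that a point process $\sN$ is Poisson with $\sigma$-finite intensity $\lambda$ if and only if $\EE\prod_{p\in\sN}e^{-f(p)}=\exp\bigl(-\int(1-e^{-f})\,d\lambda\bigr)$ for all measurable $f\ge0$ \cite[Theorem~3.9]{LP}.

\begin{theorem}[Armend\'ariz, Blanc, Ferrari and Gabrielli]\label{main}
Let $\alpha\in\cA$ and $q\in\sQ$ be related by \eqref{rel}.

\noindent(i) If $\xi$ has law $\PP_\alpha$, then $\sN[\xi]$ is a Poisson process on $\RR\times(0,\infty)$ with intensity $du\,q(\ell)\,d\ell$.

\noindent(ii) If $\sN$ is a Poisson process with this intensity, then almost surely $\sN$ is the slot decomposition of a unique walk $\xi[\sN]\in\hcW$, and this walk has law $\PP_\alpha$.
\end{theorem}

\begin{proof}
Fix $y>0$ and a measurable $\varphi:[0,\infty)\times(0,\infty)\to[0,1]$ with $\varphi(u,\ell)=1$ for $u>y$. Put $w(\ell):=\int_0^y\varphi(u,\ell)\,du$. Given heights $\ell_1,\dots,\ell_n$, write $g_i:=y+\sum_jK(\ell_j,\ell_i)$, so that
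\[
 \int_0^{g_i}\varphi(u,\ell_i)\,du=w(\ell_i)+\sum_jK(\ell_j,\ell_i).
\]
We change variables by Lemma~\ref{finite} and \eqref{range}, symmetrize in the heights, and apply Lemma~\ref{forest}:
\begin{align}
 \sum_{n\ge0}\int_{\Delta_n(y)}\pi_\alpha(t)\prod_{p\in\sN[t]}\varphi(p)\,dt
 &=\sum_{n\ge0}\frac1{n!}\int\prod_{i=1}^n\Bigl(\alpha(\ell_i)\int_0^{g_i}\varphi(u,\ell_i)\,du\Bigr)\,d\ell_1\cdots d\ell_n\notag\\
 &=\exp\Bigl(\int_0^\infty w\,q_\alpha\Bigr).\label{key}
\end{align}
Taking $\varphi=1$ and comparing with Lemma~\ref{law}, we get
\begin{equation}\label{Z}
 Z(\alpha)=\int_0^\infty q_\alpha .
\end{equation}
So far no assumption on $\alpha$ has been used.

Under the hypotheses of the theorem, $q_\alpha=q$ by Lemma~\ref{unique}. By Lemma~\ref{window}, the points of $\sN^+$ that come from outside the right window have $u>y$, and there $\varphi=1$. So Lemma~\ref{law}, \eqref{key} and \eqref{Z} give
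\[
 \EE_\alpha\prod_{p\in\sN^+}\varphi(p)
 =\exp\Bigl(-y\int q+\int w\,q\Bigr)
 =\exp\Bigl(-\iint\bigl(1-\varphi(u,\ell)\bigr)\,du\,q(\ell)\,d\ell\Bigr).
\]
The same holds for $\sN^-$. Indeed, by \eqref{profile} the only change is that $\varphi(u,\ell_i)$ becomes $\varphi(g_i-u,\ell_i)$ in \eqref{key}, and this has the same integral over $[0,g_i]$.

Take $\varphi(u,\ell)=\exp(-f(u,\ell)\mathbf 1_{u\le y})$ and let $y\to\infty$. We find that $\sN^+$ and $\sN^-$ are Poisson processes of intensity $du\,q(\ell)\,d\ell$ on the quadrant. They are independent, being functions of the two halves of the walk. This proves (i).

By (i), the process $\sN$ in (ii) has the law of $\sN[\xi]$ under $\PP_\alpha$. By Proposition~\ref{inverse}, it lies almost surely in the range of the slot decomposition, and $\xi[\sN]$ has the law of $\xi[\sN[\xi]]=\xi$.
\end{proof}

\section{Appendix: equivalence of parameters}

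The formulas above also give the correspondence between $\alpha$ and $q$ stated in \cite[Proposition~17]{ABFG}. The proof written there assumes, for simplicity, that a differential equation equivalent to \eqref{rel} has a global solution. Here the iteration \eqref{iteration} supplies that solution. Let $|\eps|$ denote the length of an excursion.

\begin{proposition}[Equivalence of parameters]
Relation \eqref{rel} defines a bijection between $\cA$ and $\sQ$. For corresponding parameters, $Z(\alpha)=\int q$ and
\[
 2\int_0^\infty\ell\,q(\ell)\,d\ell\ \le\ Z(\alpha)\int|\eps|\,\mu_\alpha(d\eps)\ \le\ \exp\Bigl(2\int_0^\infty\ell\,q(\ell)\,d\ell\Bigr)-1 .
\]
In particular, the mean excursion length is finite if and only if $\int\ell\,q(\ell)\,d\ell<\infty$.
\end{proposition}

\begin{proof}
If $\alpha\in\cA$, then $q_\alpha\in\sQ$ by \eqref{Z}, and by Lemma~\ref{unique} it is the only solution of \eqref{rel} in $\sQ$. If $q\in\sQ$ and $\alpha$ is defined by \eqref{rel}, then $q_\alpha=q$ by Lemma~\ref{unique}, so $Z(\alpha)=\int q<\infty$ by \eqref{Z}.

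For $\theta>0$ let $q_\theta$ correspond to the weight $\alpha(\ell)e^{-2\theta\ell}$. Then $q_\theta\le q$ by \eqref{iteration}, and
\[
 q_\theta(\ell)=q(\ell)\exp\bigl(-2\theta\ell-K(q-q_\theta)(\ell)\bigr).
\]
So $D(\ell):=\int_0^\ell(q-q_\theta)$ satisfies, almost everywhere,
\[
 q(\ell)\bigl(1-e^{-2\theta\ell}\bigr)\le D'(\ell)\le2\ell\,q(\ell)\bigl(\theta+D(\ell)\bigr).
\]
Integrating, with Gr\"onwall's inequality for the upper bound,
\[
 \int_0^\infty q(\ell)\bigl(1-e^{-2\theta\ell}\bigr)\,d\ell\le D(\infty)\le\theta\Bigl(e^{2\int\ell q(\ell)\,d\ell}-1\Bigr).
\]
Since $|\eps|=2\sum_b\ell_b$, formula \eqref{Z} for the two weights gives $D(\infty)=Z(\alpha)\int(1-e^{-\theta|\eps|})\,\mu_\alpha(d\eps)$. Divide by $\theta$ and let $\theta\downarrow0$, using monotone convergence.
\end{proof}

\end{document}
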